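\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla^\alpha}
\newcommand{\da}{\partial^\alpha}
\newcommand{\Sp}{S^{\alpha,p}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

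\title[Failure of the maximum principle]{Failure of the maximum principle\\ for the Riesz fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional gradient, fractional $p$-Laplacian, maximum principle, first eigenfunction, fractional Hardy inequality}
\subjclass[2020]{Primary 35R11. Secondary 35B50, 35P30, 46E35}

\begin{abstract}
We show that the $p$-Laplacian built on the Riesz fractional gradient obeys the weak maximum principle only when $p=2$. For every dimension $n$, every order $\alpha\in(0,1)$ and every $p\ne2$, exterior data between $0$ and $1$ produce solutions with arbitrarily large negative part. On suitable smooth sets, non-negative sources produce sign-changing solutions even with zero exterior data. For $p<\frac{2n}{n+\alpha}$, this happens on every bounded open set, and first eigenfunctions may change sign too. The proofs rest on the half-space formula and the one-sided Hardy inequality of Comi and Stefani, together with a construction of periodic supersolutions carrying a net flux.
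\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Riesz fractional $p$-Laplacian}

Let $n\ge1$, $\alpha\in(0,1)$, $p\in(1,+\infty)$ and $q=\frac p{p-1}$. For a bounded Lipschitz function $u$ on $\R^n$, the \emph{Riesz fractional gradient} is
\begin{equation}\label{eq:def}
\na u(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(u(x+z)-u(x))\,z}{|z|^{n+\alpha+1}}\,dz,
\qquad
\mu_{n,\alpha}=\frac{2^\alpha\,\Gamma\left(\frac{n+\alpha+1}2\right)}{\pi^{n/2}\,\Gamma\left(\frac{1-\alpha}2\right)}.
\end{equation}
Its symbol is $i\xi|\xi|^{\alpha-1}$. Its components $\na_1,\dots,\na_n$ are skew-adjoint, which defines $\na u$ as a distribution for $u\in L^p(\R^n)$. We write $\div^\alpha\Phi=\sum_i\na_i\Phi_i$ and $a_p(\xi)=|\xi|^{p-2}\xi$. This paper concerns the energy and the operator
\[
\E(u)=\int_{\R^n}|\na u|^p\,dx,
\qquad
\Lp u=-\div^\alpha\big(a_p(\na u)\big).
\]
Their variational theory goes back to Shieh and Spector~\cite{SS15,SS18}, and interior regularity was proved by Schikorra, Shieh and Spector~\cite{SSS18}. For the underlying calculus, see~\cite{BCCS,CS19,KS}.

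The energy space $\Sp(\R^n)=\{u\in L^p(\R^n):\na u\in L^p(\R^n;\R^n)\}$ is the Bessel potential space of order $\alpha$, and $C^\infty_c(\R^n)$ is dense in it~\cite{BCCS,KS}. We set $\E=+\infty$ on the rest of $L^p(\R^n)$, so that $\E$ is lower semicontinuous on $L^p(\R^n)$.

The letter $\Omega$ always denotes a non-empty bounded open set, and $\Sp_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $\Sp(\R^n)$. On this space the Poincar\'e inequality $\|u\|_p\le C\|\na u\|_p$ holds, and the embedding into $L^p$ is compact~\cite{SS15,SS18}. Hence, for $f\in L^q(\Omega)$ and $g\in\Sp(\R^n)$, the problem
\[
\Lp u=f\quad\text{in }\Omega,\qquad u=g\quad\text{in }\R^n\setminus\Omega,
\]
has exactly one weak solution $u_{f,g}$, namely the minimizer of $\E(u)-p\int_\Omega fu\,dx$ on $g+\Sp_0(\Omega)$.

\subsection{The maximum principle}

The \emph{weak maximum principle} is the assertion that $u_{f,g}\ge0$ whenever $f,g\ge0$. It is true for $p=2$, where $\Lp=(-\Delta)^\alpha$. It is also true, for all $p$, for the classical $p$-Laplacian and for the fractional $p$-Laplacian associated with the Gagliardo seminorm, see~\cite{LL} and, for recent comparison results, \cite{YZ}. Barriers, sub- and supersolutions and Perron's method all depend on such order properties.

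As far as we know, the principle has been neither proved nor disproved for $\Lp$ at any $p\ne2$. Two earlier works come close to the question. Lo and Rodrigues~\cite{LR} represented the linear operator $-\div^\alpha(A(x)\na u)$ by an integral kernel, and observed that this kernel need not be positive. There the coefficient $A$ can be chosen freely, while in $\Lp$ it is dictated by the solution. More recently, Stefani~\cite{St} disproved the P\'olya--Szeg\H{o} inequality for $\E$ when $p<2$. His examples compare two non-negative functions and do not concern the sign of solutions.

Our first result answers the question for all $n$, $\alpha$ and $p$. We write $u^-=\max\{-u,0\}$.

\begin{theorem}[Failure of the maximum principle]\label{res:exterior}
Let $p\ne2$ and let $B$ be an open ball at positive distance from the convex hull of $\Omega$. For every $M>0$ there is $g\in C^\infty_c(B)$ such that
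\[
0\le g\le1
\qquad\text{and}\qquad
\int_\Omega(u_{0,g})^-\,dx\ge M.
\]
\end{theorem}

In particular, the estimate $\|u_{0,g}\|_{L^\infty(\Omega)}\le C\|g\|_\infty$ is false for every constant $C$. One may still hope that positivity is preserved when the exterior datum vanishes. This is not so.

\begin{theorem}[Failure with zero exterior datum]\label{res:zero}
Let $p\ne2$. There exist a smooth bounded open set $\Omega$, connected if $n\ge2$, and a non-negative $f\in C^\infty_c(\Omega)$ such that $u_{f,0}$ changes sign.
\end{theorem}

Below an explicit exponent, the shape of $\Omega$ plays no role.

\begin{theorem}[Concentrated sources]\label{res:source}
Let $p<\frac{2n}{n+\alpha}$, let $\Omega$ be arbitrary and let $x_0\in\Omega$. Let $f\in C^\infty_c(\R^n)\setminus\{0\}$ be radial and non-negative, and set $f_\eps(x)=f\left(\frac{x-x_0}\eps\right)$. Then $u_{f_\eps,0}$ changes sign for all sufficiently small $\eps>0$.
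\end{theorem}

\subsection{First eigenfunctions}

Given $V\in L^\infty(\Omega)$, we call \emph{ground states} the minimizers of
\[
\lambda(\Omega,V)=\min\left\{\E(u)+\int_\Omega V|u|^p\,dx:u\in\Sp_0(\Omega),\ \|u\|_p=1\right\}.
\]
For $V=0$ we call them \emph{first eigenfunctions} and write $\lambda(\Omega)$. For the Gagliardo seminorm, the first eigenfunction is unique up to a factor and has constant sign~\cite{FP,LL}. Theorem~\ref{res:exterior} yields the following list of equivalences for $\Lp$.

\begin{corollary}[Order properties characterize $p=2$]\label{res:equiv}
For each $\Omega$, the following are equivalent, where the data range over $f\in C^\infty_c(\Omega)$ and $g\in C^\infty_c(\R^n\setminus\overline\Omega)$:
\begin{enumerate}[(i)]
\item $p=2$;
\item $u_{f,g}\ge0$ whenever $f,g\ge0$;
\item $u_{f,g}\le u_{f',g'}$ whenever $f\le f'$ and $g\le g'$;
\item $\E(|u|)\le\E(u)$ for all $u\in\Sp_0(\Omega)$;
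\item for every $V\in L^\infty(\Omega)$, the ground state is unique up to sign and does not change sign.
\end{enumerate}
\end{corollary}

In two ranges of the parameters we obtain sign changes with no potential. The first result applies, for instance, to a ball.

\begin{theorem}[First eigenfunctions on arbitrary sets]\label{res:every}
For each $\Omega$ there is $\alpha_0>0$ with the following property. If $\alpha<\alpha_0$, then there is $p_0=p_0(\Omega,\alpha)>1$ such that, for $1<p<p_0$, all first eigenfunctions of $\Omega$ change sign.
\end{theorem}

\begin{theorem}[First eigenfunctions on two balls]\label{res:balls}
Let $p<\frac{2n}{n+\alpha}$. For all sufficiently large $R$, every first eigenfunction of $B_1(-R\e_1)\cup B_1(R\e_1)$ changes sign. If $n\ge2$, this remains true after joining the balls by a sufficiently thin cylinder.
\end{theorem}

For $p\ge\frac{2n}{n+\alpha}$, $p\ne2$, we do not decide whether first eigenfunctions can change sign for every $\alpha$, nor whether the set in Theorem~\ref{res:zero} can be a ball.

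\subsection{Half-spaces and oscillations}

The starting point is the idea by which Comi and Stefani~\cite{CS23} disproved the local chain rule for the fractional variation. They showed~\cite[Proposition~1.8]{CS23} that the fractional gradient of a half-space has a fixed direction and never vanishes:
\begin{equation}\label{eq:half}
\na\chi_{\{x_1>t\}}(x)=\frac{\mu_{1,\alpha}}\alpha\,\frac{\e_1}{|x_1-t|^\alpha},\qquad x_1\ne t.
\end{equation}
Integrating by parts, they deduced~\cite[Corollary~1.9]{CS23} that
\begin{equation}\label{eq:hardy}
\frac{\mu_{1,\alpha}}\alpha\int_{\R^n}\frac{u(x)}{|x_1-t|^\alpha}\,dx\le\int_{\{x_1>t\}}|\na u|\,dx,\qquad t\in\R,
\end{equation}
for every \emph{non-negative} $u\in L^1(\R^n)$ with $\na u\in L^1(\R^n;\R^n)$. Thus a function violating~\eqref{eq:hardy} cannot be non-negative. This is how we prove Theorems~\ref{res:source} and~\ref{res:every}.

For Theorems~\ref{res:exterior} and~\ref{res:zero} we read~\eqref{eq:half} as a statement about fluxes. The fractional divergence of $J\chi_{\{x_1>0\}}\e_1$ has the sign of $J$ everywhere. A constant flux in one half-space therefore acts on the opposite one as a source of constant sign, and a smooth cut-off of it does the same. When $p\ne2$, such a flux can be created by a small non-negative oscillation, because $a_p(b)$ need not have zero mean when $b$ does. This last fact, and the use of oscillating test fields, are classical in homogenization, see Tartar~\cite{T}.

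With zero exterior datum, the oscillation must itself be a supersolution where it does not vanish. The next result provides one. Let $\T=\R/2\pi\mathbb Z$, let $\mean{\cdot}$ be the mean over $\T$, and let $\da$ be the one-dimensional fractional gradient acting on periodic functions. Let $I=(0,\pi)\subset\T$, and let $X$ be the closure of $C^\infty_c(I)$ for the norm $\|w\|_{L^p(\T)}+\|\da w\|_{L^p(\T)}$.

\begin{proposition}[A periodic supersolution with net flux]\label{res:cell}
If $p\ne2$, then there are $w\in X$ and a positive $F\in C^\infty(\T)$ such that $\gamma=a_p(\da w)$ satisfies
\[
-\da\gamma=F\quad\text{in }I
\qquad\text{and}\qquad
\mean\gamma<0.
\]
\end{proposition}

\subsection{Organization of the paper}

Proposition~\ref{res:cell} is proved in Section~\ref{sec:cell}. Section~\ref{sec:max} contains the proofs of Theorems~\ref{res:exterior} and~\ref{res:zero} and of Corollary~\ref{res:equiv}. In Section~\ref{sec:hardy} we derive Theorems~\ref{res:source} and~\ref{res:every} from~\eqref{eq:hardy}, and Section~\ref{sec:balls} treats Theorem~\ref{res:balls}.

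\section{Proof of Proposition~\ref{res:cell}}\label{sec:cell}

On $\T$, the operator $\da$ is the Fourier multiplier $i\sgn(j)|j|^\alpha$, and $\|\da h\|_\infty\le C\|h\|_{C^1}$ by~\eqref{eq:def}. It is inverted by the kernel
\[
\kappa(t)=2\sum_{j\ge1}\frac{\sin(jt)}{j^\alpha}=\frac2{\Gamma(\alpha)}\,\mathrm{Im}\int_0^{+\infty}\frac{s^{\alpha-1}}{e^{s-it}-1}\,ds,
\]
in the sense that every distribution $h$ on $\T$ satisfies
\begin{equation}\label{eq:kappa}
\da(\kappa*h)=\kappa*\da h=h-\mean h,
\end{equation}
convolution being taken with respect to $\frac{dt}{2\pi}$. The integral formula shows that $\kappa$ is smooth on $\T\setminus\{0\}$ and is $O(|t|^{\alpha-1})$ near $0$, so $\kappa\in L^1(\T)$.

Functions in $X$ vanish on half of $\T$, so~\eqref{eq:kappa} gives $\|w\|_p\le C\|\da w\|_p$ on $X$. By minimization, for each $F\in C^\infty(\T)$ there is a unique $w\in X$ such that
\begin{equation}\label{eq:cell}
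\mean{a_p(\da w)\,\da\phi}=\mean{F\phi}\quad\text{for all }\phi\in X,
\end{equation}
and $\|\da w\|_p^{p-1}\le C\|F\|_\infty$. We shall also use the standard monotonicity inequality
\begin{equation}\label{eq:mono}
\|U-U'\|_q^{\max\{q,2\}}\le C_{q,M}\,\mean{(a_q(U)-a_q(U'))(U-U')}
\quad\text{if }\|U\|_q,\|U'\|_q\le M,
\end{equation}
and the fact that $a_q$ is the inverse of $a_p$.

\begin{proof}[Proof of Proposition~\ref{res:cell}]
The reflection $t\mapsto\pi-t$ preserves $X$, maps solutions of~\eqref{eq:cell} to solutions with reflected datum, and reverses the sign of $\mean\gamma$. It is therefore enough to obtain $\mean\gamma\ne0$. Below, $O(j^{-\infty})$ means $O(j^{-m})$ for every $m$.

\smallskip
\textit{Step 1: a reference solution.}
Fix $F_0\in C^\infty(\T)$, $F_0\ge1$, which is not real analytic in $I$. Let $w_0$ solve~\eqref{eq:cell} with datum $F_0$, and set $b_0=\da w_0$ and $\gamma_0=a_p(b_0)$. The distribution $\da\gamma_0$ is smooth in $I$ and $\kappa$ is smooth away from $0$, so $\gamma_0\in C^\infty(I)$ by~\eqref{eq:kappa}. If $\gamma_0$ vanished identically in $I$, then
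\[
F_0(t)=-\mu_{1,\alpha}\int_{\R\setminus(0,\pi)}\frac{\sgn(s-t)}{|s-t|^{1+\alpha}}\,\gamma_0(s)\,ds,\qquad t\in(0,\pi),
\]
would be real analytic. Hence there is an open arc $I'\Subset I$ such that $b_0=a_q(\gamma_0)$ is smooth and does not vanish near $\overline{I'}$.

\smallskip
\textit{Step 2: perturbation of the flux.}
Fix $\theta\in C^\infty_c(I')\setminus\{0\}$. For large $j\in\N$, let
\[
\beta_j(t)=j^{-2}\theta(t)\cos(jt),\qquad h_j=a_p(b_0+\beta_j)-a_p(b_0),\qquad F_j=F_0-\da h_j.
\]
Then $h_j\in C^\infty_c(I')$ and $\|h_j\|_{C^1}=O(j^{-1})$. Thus the functions $F_j$ are smooth, uniformly bounded and, for large $j$, positive. Repeated integration by parts gives $\mean{a_p'(b_0)\beta_j}=O(j^{-\infty})$, so Taylor's formula yields
\begin{equation}\label{eq:taylor}
\mean{h_j}=c\,j^{-4}+o(j^{-4}),\qquad c=\frac{(p-1)(p-2)}4\,\mean{|b_0|^{p-4}\,b_0\,\theta^2}.
\end{equation}
Here $c\ne0$, because $p\ne2$ and $b_0$ has constant sign on $I'$.

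\smallskip
\textit{Step 3: comparison with the exact solution.}
Choose $\chi\in C^\infty_c(I)$ equal to $1$ near $\supp\theta$, and let $\psi_j=\chi\,(\kappa*\beta_j)\in X$. Since $\kappa$ is smooth away from $0$, repeated integration by parts shows that $\|(1-\chi)(\kappa*\beta_j)\|_{C^1}=O(j^{-\infty})$. Also $\mean{\beta_j}=O(j^{-\infty})$, so~\eqref{eq:kappa} gives
\begin{equation}\label{eq:psi}
\|\da\psi_j-\beta_j\|_\infty=O(j^{-\infty}).
\end{equation}
Let $w_j$ solve~\eqref{eq:cell} with datum $F_j$. The functions $\gamma_j=a_p(\da w_j)$ and $\tilde\gamma_j=\gamma_0+h_j$ are bounded in $L^q(\T)$. By the definition of $F_j$, we have $\mean{(\gamma_j-\tilde\gamma_j)\,\da\phi}=0$ for all $\phi\in X$. We take $\phi=w_j-w_0-\psi_j$, for which
\[
\da\phi=a_q(\gamma_j)-a_q(\tilde\gamma_j)+\beta_j-\da\psi_j.
\]
By~\eqref{eq:psi}, we get $\mean{(\gamma_j-\tilde\gamma_j)(a_q(\gamma_j)-a_q(\tilde\gamma_j))}=O(j^{-\infty})$. Then~\eqref{eq:mono} gives $\|\gamma_j-\tilde\gamma_j\|_q=O(j^{-\infty})$, and from~\eqref{eq:taylor} we conclude that
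\[
\mean{\gamma_j}=\mean{\gamma_0}+c\,j^{-4}+o(j^{-4}).
\]
Whatever the value of $\mean{\gamma_0}$, this is non-zero for large $j$.
\end{proof}

\section{Oscillations and failure of the maximum principle}\label{sec:max}

We record two elementary facts. First, if $u\in L^1(\R^n)$ has compact support, then
\begin{equation}\label{eq:far}
\na u(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)\,u(y)}{|y-x|^{n+\alpha+1}}\,dy\qquad\text{for }x\notin\supp u.
\end{equation}
Second, multiplication by a test function is bounded on $\Sp(\R^n)$. By cutting off, dilating and mollifying, it follows that
\begin{equation}\label{eq:density}
\Sp_0(\Omega)=\{u\in\Sp(\R^n):u=0\text{ a.e.\ outside }\Omega\}
\end{equation}
when $\Omega$ is a finite union of balls with disjoint closures.

\subsection{Plane waves}

For a function or distribution $h$ on $\T$ and $k\in\N$, we write $h^{(k)}(x)=h(kx_1)$, $x\in\R^n$.

\begin{lemma}[$\na$ of a modulated plane wave]\label{res:wave}
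Let $r\in(1,+\infty)$, $\zeta\in C^\infty_c(\R^n)$ and $h\in L^r(\T)$. In the sense of distributions,
\begin{equation}\label{eq:wave}
\na\big(\zeta h^{(k)}\big)=k^\alpha\,\zeta\,(\da h)^{(k)}\,\e_1+T_kh,
\end{equation}
where $\|T_kh\|_{L^r(\R^n)}\le C\|h\|_{L^r(\T)}$ with $C$ independent of $k$ and $h$. Moreover, $T_kh\rightharpoonup\mean h\,\na\zeta$ in $L^r$ as $k\to+\infty$.
\end{lemma}

\begin{proof}
If $\psi\in C^\infty_c(\R)$, then $\psi(x_1)=\int_\R\psi'(t)\chi_{\{x_1>t\}}\,dt$. By~\eqref{eq:half}, used in dimensions $n$ and $1$,
\[
\na[\psi(x_1)]=\frac{\mu_{1,\alpha}}\alpha\,\e_1\int_\R\frac{\psi'(t)}{|x_1-t|^\alpha}\,dt=\da\psi(x_1)\,\e_1.
\]
By truncation and dominated convergence in~\eqref{eq:def}, the first and last terms also agree for smooth periodic $\psi$. For smooth $h$, this gives~\eqref{eq:wave} with
\[
T_kh(x)=\mu_{n,\alpha}\int_{\R^n}\frac{z}{|z|^{n+\alpha+1}}\,\big(\zeta(x+z)-\zeta(x)\big)\,h^{(k)}(x+z)\,dz.
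\]
The $L^r$ norm of $h^{(k)}$ on any ball of a fixed radius is at most $C\|h\|_{L^r(\T)}$. Therefore
\[
\big\|(\zeta(\cdot+z)-\zeta)\,h^{(k)}(\cdot+z)\big\|_r\le C\min\{|z|,1\}\,\|h\|_{L^r(\T)},
\]
and Minkowski's inequality gives the bound on $T_kh$. Formula~\eqref{eq:wave} then extends to $h\in L^r(\T)$ by density. For fixed $z$, the function inside the last norm converges weakly in $L^r$ to $\mean h(\zeta(\cdot+z)-\zeta)$. Pairing with a function in $L^{r'}$ and using dominated convergence in $z$ proves the last assertion.
\end{proof}

We now fix the following data. Let $\eta\in C^\infty_c(\{x_1>0\})$ be non-negative, not identically zero, and such that $\zeta=\eta^{p-1}$ is smooth. The usual exponential bump on a ball has these properties. By~\eqref{eq:far},
\begin{equation}\label{eq:omega}
\omega=\na_1\zeta\quad\text{is strictly positive on }\{x_1<0\}.
\end{equation}
This is the cut-off version of the weight in~\eqref{eq:half}; the same sign observation appears in~\cite[Section~2.2]{KS}. Let $w\in L^p(\T)$ be such that
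\begin{equation}\label{eq:profile}
b=\da w\in L^p(\T),\qquad\gamma=a_p(b),\qquad J=\mean\gamma<0,
\end{equation}
and set $g_k=k^{-\alpha}\eta\,w^{(k)}$. By Lemma~\ref{res:wave}, $g_k\in\Sp(\R^n)$ and
\begin{equation}\label{eq:gk}
\|g_k\|_p+\big\|\na g_k-\eta\,b^{(k)}\e_1\big\|_p\to0.
\end{equation}

\begin{proposition}[Effect of a net flux]\label{res:flux}
Let $\Omega\subset\{x_1<0\}$, and let $\Omega_k\supset\Omega$ be open sets contained in a fixed ball. Assume that the restriction to $\Omega_k$ of the distribution $-k^\alpha\zeta(\da\gamma)^{(k)}$ is a function $f_k\in L^q(\Omega_k)$. Let $u_k=u_{f_k,g_k}$ be the solution in $\Omega_k$. Then a subsequence of $(u_k)$ converges in $L^p(\R^n)$ to a function $v$ such that
\[
\int_{\R^n}\omega\,v\,dx<0.
\]
\end{proposition}

\begin{proof}
The function $v_k=u_k-g_k$ minimizes
\[
\mathcal F_k(\psi)=\E(g_k+\psi)-p\int_{\Omega_k}f_k\psi\,dx
\]
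on $\Sp_0(\Omega_k)$. Set $\ell=\mean{|b|^p}\int\eta^p\,dx$.

\smallskip
\textit{Step 1: upper bound.}
Fix a non-negative $\phi\in C^\infty_c(\Omega)\setminus\{0\}$. Since $f_k=0$ in $\Omega$, periodic averaging and~\eqref{eq:gk} give, for $t\in\R$,
\[
\lim_{k\to+\infty}\mathcal F_k(-t\phi)=\Phi(t),
\qquad
\Phi(t)=\int_{\R^n}\big\langle|\eta(x)\,b\,\e_1-t\,\na\phi(x)|^p\big\rangle\,dx.
\]
The averaging is immediate for continuous $b$, and follows in general by approximating $b$ in $L^p(\T)$. We have $\Phi(0)=\ell$ and, by~\eqref{eq:omega},
\[
\Phi'(0)=-pJ\int\zeta\,\na_1\phi\,dx=pJ\int\omega\,\phi\,dx<0.
\]
Choosing $t>0$ small, we obtain
\begin{equation}\label{eq:upper}
\limsup_{k\to+\infty}\mathcal F_k(v_k)<\ell.
\end{equation}

\smallskip
\textit{Step 2: lower bound.}
Let $G_k=\zeta\gamma^{(k)}\e_1$. Both $\|G_k\|_q^q$ and $\int G_k\cdot\na g_k\,dx$ tend to $\ell$. By Lemma~\ref{res:wave}, we have $\div^\alpha G_k=-f_k+r_k$ in $\Omega_k$, where $r_k\rightharpoonup J\omega$ in $L^q(\R^n)$. Hence
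\[
\mathcal F_k(\psi)=\E(g_k+\psi)-p\int G_k\cdot\na\psi\,dx-p\int r_k\psi\,dx
\]
for all $\psi\in\Sp_0(\Omega_k)$. This identity, \eqref{eq:upper} and the Poincar\'e inequality in the fixed ball show that $(v_k)$ is bounded in $\Sp(\R^n)$. Along a subsequence, $v_k\to v$ in $L^p$, and so $u_k\to v$ in $L^p$. By Young's inequality,
\[
\E(g_k+v_k)\ge p\int G_k\cdot\na(g_k+v_k)\,dx-(p-1)\|G_k\|_q^q.
\]
Along the subsequence, it follows that
\[
\liminf_{k\to+\infty}\mathcal F_k(v_k)\ge\ell-pJ\int\omega\,v\,dx.
\]
Since $J<0$, comparison with~\eqref{eq:upper} gives the conclusion.
\end{proof}

\subsection{Failure of the maximum principle}

Both theorems follow from Proposition~\ref{res:flux}, with different profiles $w$.

\begin{proof}[Proof of Theorem~\ref{res:exterior}]
The energy is invariant under rigid motions, so we may assume that $\Omega\subset\{x_1<0\}$ and $B\subset\{x_1>0\}$. We choose $\eta$ supported in $B$.

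Consider a step function equal to $2$ on one third of $\T$ and to $-1$ elsewhere. It has zero mean, while its image under $a_p$ has mean $(2^{p-1}-2)/3\ne0$. After mollifying it and possibly changing its sign, we get $b\in C^\infty(\T)$ with $\mean b=0$ and $\mean{a_p(b)}<0$. For a large constant $C$, the smooth function $w=\kappa*b+C$ is positive and satisfies~\eqref{eq:profile}.

Apply Proposition~\ref{res:flux} with $\Omega_k=\Omega$ and $f_k=0$. The limit $v$ vanishes outside $\Omega$, so $v^-\ne0$ by~\eqref{eq:omega}. Choose $c>0$ with $c\,\|\eta\|_\infty\|w\|_\infty\le1$. By homogeneity, $ck^\alpha u_k$ is the solution with zero source and exterior datum $c\,\eta\,w^{(k)}\in C^\infty_c(B)$, which takes values in $[0,1]$. Along the subsequence, $\int_\Omega(ck^\alpha u_k)^-\,dx\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:zero}]
Take $w$ and $F$ from Proposition~\ref{res:cell}, and $\eta$ with support $\overline{B_1(2\e_1)}$. Let $D=B_1(-2\e_1)$ and $Q=(0,4)\times(-2,2)^{n-1}$. For $k\ge3$, define
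\[
\Omega_k=D\cup\{x\in Q:\sin(kx_1)>0\}\cup C_k.
\]
Here $C_k=\emptyset$ if $n=1$. If $n\ge2$, then $C_k$ is the open $\frac1k$-neighborhood of the polygonal path with consecutive vertices $-2\e_1$, $\frac32\e_2$ and $4\e_1+\frac32\e_2$, which makes $\Omega_k$ connected. In both cases, $|C_k|\to0$ and $C_k\cap\supp\eta=\emptyset$.

Since $\Omega_k\cap\supp\eta\subset\{\sin(kx_1)>0\}$, Proposition~\ref{res:flux} applies with $D$ in place of $\Omega$ and
\[
f_k=k^\alpha\zeta F^{(k)}\ge0.
\]
Approximating $w$ in $X$ by functions in $C^\infty_c(I)$ and using Lemma~\ref{res:wave}, we see that $g_k\in\Sp_0(\Omega_k)$. Thus $u_k=u_{f_k,0}$.

The product $u_k\,\chi_{\{\sin(kx_1)<0\}}$ vanishes a.e.\ outside $D\cup C_k$, and it converges weakly to $v/2$ along the subsequence. Hence $v=0$ a.e.\ outside $D$, and $v^-\ne0$ by~\eqref{eq:omega}. We may therefore fix $k$ such that $u_k^-\ne0$.

It remains to regularize the data. Exhaust $\Omega_k$ by increasing smooth open sets $U_m\Subset\Omega_k$, connected if $n\ge2$. Choose non-negative $f^m\in C^\infty_c(U_m)$ converging to $f_k$ in $L^q(\Omega_k)$. The solutions $u^m=u_{f^m,0}$ in $U_m$ are bounded in $\Sp_0(\Omega_k)$. Each function in $C^\infty_c(\Omega_k)$ is a competitor for all large $m$, so every weak limit point of $(u^m)$ solves the minimum problem defining $u_k$. Therefore $u^m\rightharpoonup u_k$, and $(u^m)^-\ne0$ for large $m$. The positive part is non-zero as well, because $\int f^mu^m\,dx=\E(u^m)>0$.
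\end{proof}

\subsection{Order properties}

The implication (v)$\Rightarrow$(iv) below uses the duality between densities and potentials, an idea we borrow from Lieb~\cite{Li}.

\begin{proof}[Proof of Corollary~\ref{res:equiv}]
For $p=2$, the energy is a multiple of the squared Gagliardo seminorm. Thus $\E(|u|)\le\E(u)$, with strict inequality if $u$ changes sign, and (ii)--(v) are the classical consequences of this fact and of linearity. Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{res:exterior}.

\smallskip
\textit{Proof of} (iv)$\Rightarrow$(i).
Let $p\ne2$. Theorem~\ref{res:exterior} for the unit ball gives a solution $u=g+v$, where $0\le g\in C^\infty_c(\R^n\setminus\overline{B_1})$, $v\in\Sp_0(B_1)$ and $v^-\ne0$. If $\E(|u|)\le\E(u)$, then $|u|=g+|v|$ is a competitor by~\eqref{eq:density}, and uniqueness forces $u=|u|$. This is false, so $\E(|u|)>\E(u)$. A dilation and a translation move the support of $u$ into $\Omega$, and (iv) fails.

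\smallskip
\textit{Proof of} (v)$\Rightarrow$(iv).
Let $u\in\Sp_0(\Omega)$ with $\|u\|_p=1$, and set $\rho=|u|^p$. The map
\[
V\mapsto\lambda(\Omega,V)-\int V\rho\,dx
\]
is weakly$^*$ upper semicontinuous and bounded above by $\E(u)$. For $j\in\N$, let $V_j$ maximize it on $\{\|V\|_\infty\le j\}$, and let $u_j\ge0$ be the ground state for $V_j$.

Given $\|W\|_\infty\le j$ and $t\in(0,1)$, let $u^t\ge0$ be the ground state for $V^t=V_j+t(W-V_j)$. By the definition of $\lambda(\Omega,V_j)$ and the maximality of $V_j$,
\[
t\int(W-V_j)(u^t)^p\,dx\le\lambda(\Omega,V^t)-\lambda(\Omega,V_j)\le t\int(W-V_j)\rho\,dx.
\]
Compactness and the uniqueness in (v) give $u^t\to u_j$ in $L^p$ as $t\to0^+$. Hence $\int(W-V_j)(u_j^p-\rho)\,dx\le0$. With $W=j\sgn(u_j^p-\rho)$, this yields
\[
\E(u_j)+j\,\|u_j^p-\rho\|_1\le\lambda(\Omega,V_j)-\int V_j\rho\,dx\le\E(u).
\]
Consequently $u_j\to|u|$ in $L^p$, and $\E(|u|)\le\E(u)$ by lower semicontinuity.
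\end{proof}

\section{Sign changes forced by the Hardy inequality}\label{sec:hardy}

We need the fractional fundamental theorem of calculus, see~\cite{SS15,CS19}: for a constant $c_{n,\alpha}>0$ and all $u\in C^\infty_c(\R^n)$,
\begin{equation}\label{eq:ftc}
u(x)=\int_{\R^n}K(x-y)\cdot\na u(y)\,dy,\qquad K(x)=c_{n,\alpha}\,\frac x{|x|^{n+1-\alpha}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{res:source}]
The assumption on $p$ implies $\alpha p<n$. Let $Y$ be the completion of $C^\infty_c(\R^n)$ for the norm $\|\na u\|_p$. By~\eqref{eq:ftc} and the Hardy--Littlewood--Sobolev inequality, $Y$ embeds into $L^{\frac{np}{n-\alpha p}}(\R^n)$, and~\eqref{eq:ftc} holds a.e.\ for $u\in Y$. The space $Y$ is reflexive and contains $\Sp(\R^n)$.

\smallskip
\textit{Step 1: blow-up.}
By scaling and homogeneity, it suffices to consider the solutions $U_\eps$ in $(\Omega-x_0)/\eps$ with source $f$ and zero exterior datum. They are bounded in $Y$, and each function in $C^\infty_c(\R^n)$ is a competitor for small $\eps$. Hence $U_\eps$ converges weakly in $Y$ to the unique minimizer $U$ of $\E(u)-p\int fu\,dx$ on $Y$. The function $U$ is radial, by uniqueness, and non-zero.

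\smallskip
\textit{Step 2: the flux of $U$.}
Let $G=-K*f$. Then $|G(x)|\le C(1+|x|)^{\alpha-n}$, so $G\in L^q$. By~\eqref{eq:ftc} and density, $\int G\cdot\na\phi\,dx=\int f\phi\,dx$ for all $\phi\in Y$. The Euler--Lagrange equation for $U$ becomes
\[
\int\big(a_p(\na U)-G\big)\cdot\na\phi\,dx=0\quad\text{for all }\phi\in Y.
\]
By symmetry, $a_p(\na U)-G=z(|x|)\frac x{|x|}$ for a scalar function $z$. For $\psi\in C^\infty_c(\R^n)$, the function $\phi=(-\Delta)^{\frac{1-\alpha}2}\psi$ lies in $L^1\cap L^\infty$ and satisfies $\na\phi=\nabla\psi$, so $\phi\in Y$. Taking $\psi$ radial, with arbitrary radial derivative in $C^\infty_c(0,+\infty)$, we find $z=0$. Thus $\na U=a_q(G)$ and
\[
|\na U(x)|\le C(1+|x|)^{-\frac{n-\alpha}{p-1}}.
\]
The condition $p<\frac{2n}{n+\alpha}$ means exactly that $\frac{n-\alpha}{p-1}>n+\alpha$. Therefore
\begin{equation}\label{eq:moment}
\int_{\R^n}(1+|x|^\alpha)\,|\na U|\,dx<+\infty.
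\end{equation}

\smallskip
\textit{Step 3: rigidity.}
The field $\na U$ is odd, so we may replace $K(x-y)$ by $K(x-y)-K(x)$ in~\eqref{eq:ftc}. By scaling, $\|K(\cdot-y)-K\|_1=C|y|^\alpha$ with $C<+\infty$. Hence $U\in L^1(\R^n)$ by~\eqref{eq:moment}. If $U$ were non-negative, then~\eqref{eq:hardy} would give, for $t>0$,
\[
\frac{\mu_{1,\alpha}}\alpha\int_{\R^n}\frac{t^\alpha}{|x_1-t|^\alpha}\,U(x)\,dx\le\int_{\{x_1>t\}}|x|^\alpha\,|\na U|\,dx.
\]
Letting $t\to+\infty$, Fatou's Lemma and~\eqref{eq:moment} would force $U=0$. Thus $U^-\ne0$. The cone of non-negative functions is weakly closed, so $U_\eps^-\ne0$ for all small $\eps$. Finally, $U_\eps$ has non-zero positive part, because $\int fU_\eps\,dx=\E(U_\eps)>0$.
\end{proof}

The next proof exploits the blow-up of the constant in~\eqref{eq:hardy} as $\alpha\to0^+$.

\begin{proof}[Proof of Theorem~\ref{res:every}]
Let $\Omega\subset B_r$, and fix $\phi\in C^\infty_c(\Omega)$ with $\int\phi\,dx=0$ and $\|\phi\|_1=1$. We claim that
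\[
|\na\phi(x)|\le C(1+|x|)^{-n-1}
\]
with $C$ independent of $\alpha\in(0,\frac12]$. For $|x|\le2r$, the region $|z|>3r$ does not contribute to~\eqref{eq:def}, since the kernel is odd, and the rest is controlled by the Lipschitz constant of $\phi$. For $|x|>2r$, the claim follows from~\eqref{eq:far} and the vanishing of $\int\phi\,dx$. Hence $\|\na\phi\|_1\le\Lambda$, with $\Lambda$ independent of $\alpha\le\frac12$. Since $\mu_{1,\alpha}\to\frac1\pi$ as $\alpha\to0^+$, we can choose $\alpha_0\le\frac12$ such that
\begin{equation}\label{eq:gap}
\frac{\mu_{1,\alpha}}{\alpha\,r^\alpha}>\Lambda\quad\text{for all }\alpha<\alpha_0.
\end{equation}

Fix such an $\alpha$. Suppose that $u_j\ge0$ is a first eigenfunction for an exponent $p_j$, where $p_j\to1^+$. Comparison with $\phi$ gives $\limsup_j\|\na u_j\|_{p_j}\le\Lambda$. The norms $\|u_j\|_1$ are bounded, so H\"older's inequality and~\eqref{eq:far} give, for $L\ge2r$,
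\[
\|\na u_j\|_1\le|B_L|^{1-\frac1{p_j}}\,\|\na u_j\|_{p_j}+CL^{-\alpha}.
\]
Letting first $j\to+\infty$ and then $L\to+\infty$, we get $\limsup_j\|\na u_j\|_1\le\Lambda$.

Fix $s\in\big(1,\frac n{n-\alpha}\big)$. By~\eqref{eq:ftc} and Minkowski's inequality, $\|u\|_s\le C\|\na u\|_1$ for $u\in C^\infty_c(\Omega)$. This bound extends to $u_j$, because convergence in $S^{\alpha,p_j}_0(\Omega)$ implies $L^1$ convergence of the fractional gradients by~\eqref{eq:far}. By interpolation,
\[
1=\|u_j\|_{p_j}\le\|u_j\|_1^{1-\theta_j}\,\|u_j\|_s^{\theta_j}\le\|u_j\|_1^{1-\theta_j}\,C^{\theta_j},\qquad\theta_j\to0,
\]
so $\liminf_j\|u_j\|_1\ge1$. On the other hand, \eqref{eq:hardy} with $t=0$ gives
\[
\frac{\mu_{1,\alpha}}{\alpha\,r^\alpha}\,\|u_j\|_1\le\|\na u_j\|_1.
\]
In the limit, this contradicts~\eqref{eq:gap}.
\end{proof}

\section{First eigenfunctions on two balls}\label{sec:balls}

Pairs of disjoint balls were used by Abatangelo, Jarohs and Salda\~na~\cite{AJS} to disprove maximum principles for higher-order fractional Laplacians. In the present nonlinear setting, the sign of the interaction between the balls is decided by an inversion.

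In this section $N=n+\alpha$, and we assume $Np<2n$. In particular, $p<2$ and $N(p-1)<n$. For $\xi,\xi'\in\R^n$, let $H(\xi,\xi')=|\xi+\xi'|^p-|\xi|^p-|\xi'|^p$. Since $1<p<2$,
\begin{equation}\label{eq:H}
|H(\xi,\xi')|\le C\min\big\{|\xi|^{p-1}|\xi'|,\ |\xi||\xi'|^{p-1}\big\},
\qquad
H(\xi,\xi')+H(\xi,-\xi')\le0.
\end{equation}
Set $Z(x)=-\mu_{n,\alpha}\,x/|x|^{N+1}$ and, for $a,b\in\R$,
\[
\I(a,b)=\int_{\R^n}H\big(aZ(x+\e_1),\,bZ(x-\e_1)\big)\,dx.
\]
By~\eqref{eq:H}, the integrand is $O(|x\pm\e_1|^{-N(p-1)})$ near $\mp\e_1$ and $O(|x|^{-Np})$ at infinity. The integral is thus absolutely convergent.

\begin{lemma}[Opposite signs lower the interaction]\label{res:inversion}
If $a,b>0$, then $\I(a,-b)<\I(a,b)$ and $\I(a,-b)<0$.
\end{lemma}

\begin{proof}
Let $P_\pm(x)=|aZ(x+\e_1)\pm bZ(x-\e_1)|$, so that
\[
\frac{P_\pm(x)^2}{\mu_{n,\alpha}^2}=\frac{a^2}{|x+\e_1|^{2N}}+\frac{b^2}{|x-\e_1|^{2N}}\pm\frac{2ab\,(|x|^2-1)}{|x+\e_1|^{N+1}|x-\e_1|^{N+1}}.
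\]
Thus $P_+>P_-$ for $|x|>1$. The inversion $x^*=x/|x|^2$ satisfies $|x^*\pm\e_1|=|x\pm\e_1|/|x|$, whence $P_\pm(x^*)=|x|^NP_\mp(x)$. Changing variables in the unit ball, we get
\[
\I(a,b)-\I(a,-b)=\int_{\{|x|>1\}}\big(P_+^p-P_-^p\big)\big(1-|x|^{Np-2n}\big)\,dx>0.
\]
The second assertion follows, since $\I(a,b)+\I(a,-b)\le0$ by~\eqref{eq:H}.
\end{proof}

For $v,w\in\Sp_0(B_1)$, we write $[v,w]_R=v(\cdot+R\e_1)+w(\cdot-R\e_1)$.

\begin{lemma}[Expansion of the energy]\label{res:expansion}
Let $R_j\to+\infty$ and $\delta_j=R_j^{n-Np}$. Let $(v_j)$ and $(w_j)$ be bounded in $\Sp_0(B_1)$, with $\int v_j\,dx\to a$ and $\int w_j\,dx\to b$. Then
\[
\E\big([v_j,w_j]_{R_j}\big)=\E(v_j)+\E(w_j)+\delta_j\big(\I(a,b)+o(1)\big).
\]
\end{lemma}

\begin{proof}
We have to integrate $H\big(\na v_j(x+R_j\e_1),\na w_j(x-R_j\e_1)\big)$ over $\R^n$. On each of the balls $B_2(\pm R_j\e_1)$, one argument of $H$ is bounded in $L^p$, and the other is $O(R_j^{-N})$ by~\eqref{eq:far}. By~\eqref{eq:H}, these balls contribute $O(R_j^{-N})$, which is $o(\delta_j)$ because $N(p-1)<n$.

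On their complement, substitute $x=R_jy$. By~\eqref{eq:far},
\[
R_j^N\,\na v_j\big(R_j(y+\e_1)\big)\to aZ(y+\e_1)
\]
pointwise, and the left-hand side is bounded there by $C|y+\e_1|^{-N}$. The analogous statements hold for $w_j$. Since $H$ is $p$-homogeneous, the conclusion follows from~\eqref{eq:H} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:balls}]
Let $D_R=B_1(-R\e_1)\cup B_1(R\e_1)$. Suppose that $R_j\to+\infty$ and that $[v_j,w_j]_{R_j}\ge0$ is a first eigenfunction of $D_{R_j}$. We have $\lambda(D_{R_j})\le\lambda(B_1)$. Multiplying by translates of a fixed cut-off function, we see that $(v_j)$ and $(w_j)$ are bounded in $\Sp_0(B_1)$. Along a subsequence, they converge in $L^p$ to functions $v,w\ge0$ with $\|v\|_p^p+\|w\|_p^p=1$. Let $a=\int v\,dx$ and $b=\int w\,dx$. By symmetry, we may assume $a>0$.

If $b>0$, then Lemmas~\ref{res:inversion} and~\ref{res:expansion} show that $[v_j,-w_j]_{R_j}$ has strictly smaller energy than $[v_j,w_j]_{R_j}$ for large $j$. The two functions have the same $L^p$ norm, so this is impossible.

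If $b=0$, then $w=0$, $\|v\|_p=1$ and $\I(a,b)=0$. Lemma~\ref{res:expansion} gives
\begin{equation}\label{eq:lower}
\lambda(B_1)\ge\lambda(D_{R_j})=\E(v_j)+\E(w_j)+o(\delta_j)\ge\lambda(B_1)+o(\delta_j).
\end{equation}
As $\delta_j\to0$, lower semicontinuity yields $\E(v)=\lambda(B_1)$. Using $[v,-v]_{R_j}$ as a competitor, we find
\[
2\lambda(D_{R_j})\le2\lambda(B_1)+\delta_j\big(\I(a,-a)+o(1)\big).
\]
Since $\I(a,-a)<0$, this contradicts~\eqref{eq:lower}. The first assertion is proved.

Now let $n\ge2$, and fix $R>1$ such that all first eigenfunctions of $D_R$ change sign. For $\tau\in(0,1)$, consider the connected open set
\[
D_{R,\tau}=D_R\cup\{(x_1,x')\in\R\times\R^{n-1}:|x_1|<R,\ |x'|<\tau\}.
\]
Suppose that $D_{R,\tau_j}$ has a first eigenfunction $u_j\ge0$ for some $\tau_j\to0^+$. Since $\E(u_j)\le\lambda(D_R)$, a subsequence converges in $L^p$ to some $u\ge0$ with $\|u\|_p=1$ and $\E(u)\le\lambda(D_R)$. Moreover, $u=0$ a.e.\ outside $D_R$. By~\eqref{eq:density}, $u$ is a non-negative first eigenfunction of $D_R$, contrary to the choice of $R$.
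\end{proof}

\end{document}
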